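\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SN}{\mathbb N}
\newcommand{\SR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbf{Prob}}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{On the local concentration of certain additive functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the concentration near an individual point of additive functions such as $\log(\sigma(n)/n)$ and $\log(n/\phi(n))$. Near almost every point, we determine up to a power of $\log x$ how many values with $n\le x$ fall in an interval of length at least $x^{-1+\delta}$. This gives the optimal exponent in an approximation problem of Wolke for almost all targets, and the multifractal spectrum of the limiting distribution. In the direction of a problem of Erd\H os, we show that the limiting distribution function, although singular, has positive and finite right Dini derivatives on a dense set. We also find the sharp constant in the count of primitive $\alpha$-abundant numbers for almost all $\alpha$.
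\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $f:\SN\to\SR$ be an additive function, so that $f(mn)=f(m)+f(n)$ for coprime $m$ and $n$. In the probabilistic model of Kubilius, the exponents in the factorization of a random integer are replaced by independent random variables $\nu_p$, indexed by the primes, with
\[
\prob(\nu_p=k)=\Big(1-\frac1p\Big)\frac1{p^k}\quad(k\ge0),
\]
and $f$ is replaced by $X=\sum_pf(p^{\nu_p})$. By the theorem of Erd\H os and Wintner \cite{ew}, $f$ has a limiting distribution precisely when this series converges almost surely. Its distribution function is then $F(u)=\prob(X\le u)$.

The first examples, due to Schoenberg \cite{sch} and Davenport \cite{dav}, were $\log(n/\phi(n))$ and $\log(\sigma(n)/n)$. To treat them together, we say that $f$ is of \emph{Euler type} if $0\le f(p^k)\ll1/p$ for all prime powers, and if $f(p)=g(p)$ for a smooth, strictly decreasing function $g:[2,\infty)\to(0,\infty)$ such that, for each fixed $j\ge0$,
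\begin{equation}\label{euler}
g^{(j)}(t)\sim(-1)^jj!\,t^{-j-1}\quad(t\to\infty).
\end{equation}
For such a function, $F$ exists and is continuous. Its regularity is usually measured by the concentration function $Q_F(\eps)=\sup_u\{F(u+\eps)-F(u)\}$, and the classical facts are as follows.

\begin{theorem}[Erd\H os \cite{erd39,erd74}; Erd\H os, K\'atai \cite{ek}]\label{classical}
If $f$ is of Euler type, then $F'(u)=0$ for almost every $u$, and $Q_F(\eps)\asymp1/\log(1/\eps)$ for $0<\eps\le1/2$.
\end{theorem}

The order of $Q_F$ has since been found for much wider classes by La Bret\`eche and Tenenbaum \cite{bt} and by Koukoulopoulos \cite{kouk}. For Euler's function, Toulmonde \cite{tou} located the heaviest intervals. More recently, Sehrawat \cite{seh} computed, for both classical examples, the $L^q$ dimensions of the measure $dF$ and its local dimensions at $dF$-almost every point, and proved logarithmic Fourier decay. Several old questions depend instead on the concentration near a point that is given in advance, or that is typical for Lebesgue measure. This local concentration is our subject.

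The first question, raised by Wolke, is how well a number $\beta>1$ can be approximated by values of $\sigma(n)/n$. More precisely, for which $c$ does
\begin{equation}\label{wolke}
\Big|\frac{\sigma(n)}n-\beta\Big|<\frac1{n^c}
\end{equation}
have infinitely many solutions?

\begin{theorem}[Wolke \cite{wolke}]
Assume that $(y,y+y^\gamma]$ contains a prime for all large $y$. Then \eqref{wolke} has infinitely many solutions for every $\beta>1$ and every $c<1-\gamma$.
\end{theorem}

Harman \cite{harman} reached $c=0.52$ unconditionally, and Alkan, Ford and Zaharescu \cite{afz} treated simultaneous approximations. One expects every $c<1$ to be admissible, and any $c>1$ fails for almost all $\beta$. The natural route to the exponent $1$, even for almost all $\beta$, calls for primes in almost all intervals of length $y^{o(1)}$, which is not known. We avoid this requirement, and count the approximations at all scales down to the optimal one.

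\begin{theorem}\label{main}
Let $f$ be of Euler type and $0<\delta<1$. There are $B,\eta>0$, depending only on $\delta$, such that for almost every $u>0$ and all $x\ge x_0(u,\delta)$ we have
\begin{equation}\label{count}
\frac{\eps x}{(\log x)^B}\le\#\{n\le x:u<f(n)\le u+\eps\}\le\eps x(\log x)^2\qquad(x^{-1+\delta}\le\eps\le1).
\end{equation}
Moreover, for each $x\ge2$ and each compact $K\subset(0,\infty)$, the points $u\in K$ at which the lower bound fails for some $\eps$ in this range form a set of measure $O_{K,\delta}(x^{-\eta})$.
\end{theorem}

\begin{cor}\label{cor}
If $f$ is of Euler type, then $\min_{n\le x}|f(n)-u|=x^{-1+o(1)}$ as $x\to\infty$, for almost every $u>0$. For each $c<1$, the inequality \eqref{wolke} has infinitely many solutions for all $\beta>1$ outside a set of Hausdorff dimension less than $1$.
\end{cor}

\begin{proof}
Fix $0<c<1$ and put $\delta=(1-c)/2$ and $h_j=2^{-j(1-\delta)}$. Suppose that $\min_{n\le x}|f(n)-u|>x^{-c}$ for some $x\in[2^j,2^{j+1}]$, with $j$ large. Then the lower bound in \eqref{count}, taken at $2^j$, fails at every point within $h_j$ of $u$. So the points $u\in K$ with this property can be covered by $O(2^{-\eta j}/h_j)$ intervals of length $O(h_j)$. Those which have it for infinitely many $j$ therefore form a set of dimension less than $1$, with a bound independent of $K$. Applying this to $\log(\sigma(n)/n)$, with a slightly larger $c$, gives the second assertion. For the first, it remains to note that the points within $2^{-j(1+\delta)}$ of some $f(n)$ with $n\le2^{j+1}$ have measure $O(2^{-\delta j})$, which is summable in $j$.
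\end{proof}

We turn to the limiting distribution. Define its local exponent at $u$ by
\[
\theta(u)=\liminf_{\eps\to0^+}\frac{\log(F(u+\eps)-F(u-\eps))}{\log\eps}.
\]
The next theorem gives a rate in the first part of Theorem \ref{classical}, shows that this rate cannot be better than a power of the logarithm, and determines the multifractal spectrum.

\begin{theorem}\label{limit}
There is an absolute constant $A$ such that the following hold for every $f$ of Euler type.
\begin{enumerate}
\item[(a)] For every $u>0$, uniformly on compact subsets of $(0,\infty)$,
\[
F(u+\eps)-F(u)\gg\frac{\eps}{\log^A(1/\eps)}\quad(0<\eps\le1/2).
\]
\item[(b)] For almost every $u$, as $\eps\to0^+$,
\[
F(u+\eps)-F(u-\eps)\ll\frac{\eps\,(\log\log(1/\eps))^4}{\log(1/\eps)}.
\]
\item[(c)] The function $\theta$ maps $(0,\infty)$ onto $[0,1]$, and
\[
\dim_H\{u>0:\theta(u)=s\}=s\quad(0\le s\le1).
\]
\end{enumerate}
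\end{theorem}

The second question is due to Erd\H os, who asked whether the distribution function of $\phi(n)/n$ can have a finite positive derivative at some point, and offered \$250 for the answer (see \cite{erd95} and \cite[Problem 50]{bloom}). As far as we know it is open, also for one-sided derivatives. Let $D_+F(u)$ and $D^+F(u)$ be the lower and upper limits of $(F(u+\eps)-F(u))/\eps$ as $\eps\to0^+$, and let $D_-F(u)$ be the lower limit of $(F(u)-F(u-\eps))/\eps$. We show that, up to a constant factor, one-sided linear growth does occur, and with any slope.

\begin{theorem}\label{dini}
There is an absolute constant $c_0>0$ such that, if $f$ is of Euler type, then $D_+F(u)\ge c_0D_-F(u)$ at every point $u$. Moreover, for each $L>0$, the points at which
\[
c_0L\le D_+F(u)\le D^+F(u)\le L
\]
are dense in $(0,\infty)$.
\end{theorem}

The third question concerns the number $N_\alpha(x)$ of \emph{primitive $\alpha$-abundant} integers $n\le x$. These satisfy $\sigma(n)/n\ge\alpha$, while $\sigma(d)/d<\alpha$ for all proper divisors $d$ of $n$. Put $\ell(x)=\sqrt{\log x\log\log x}$. Erd\H os proved that $\log(x/N_2(x))\asymp\ell(x)$ in \cite{erd35}, and studied general $\alpha$ in \cite{erd59}. After work of Ivi\'c \cite{ivic85}, Avidon \cite{avidon} obtained
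\[
xe^{-(\sqrt2+o(1))\ell(x)}\le N_2(x)\le xe^{-(1+o(1))\ell(x)}.
\]
We close this gap for almost all $\alpha$.

\begin{theorem}\label{prim}
We have $N_\alpha(x)\ge xe^{-(\sqrt2+o(1))\ell(x)}$ for every $\alpha>1$, and $N_\alpha(x)=xe^{-(\sqrt2+o(1))\ell(x)}$ for almost every $\alpha>1$.
\end{theorem}

\begin{rk}
Theorem \ref{dini} does not settle the problem of Erd\H os, even in its one-sided form, since we cannot show that $D_+F(u)=D^+F(u)$ at our points. Likewise, Corollary \ref{cor} does not decide \eqref{wolke} for any particular $\beta$, and the upper bound in Theorem \ref{prim} need not apply to $\alpha=2$.
\end{rk}

Theorem \ref{main} is proved in Section \ref{sec-wolke}. Parts (a) and (c) of Theorem \ref{limit} are deduced in Section \ref{sec-lower}, and part (b) is proved in Section \ref{sec-upper}. Sections \ref{sec-dini} and \ref{sec-prim} contain the proofs of Theorems \ref{dini} and \ref{prim}.

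\subsection*{A heuristic argument}
Let $p_1<p_2<\cdots$ be the primes with $\nu_p\ge1$, and let $m_j$ be the product of the first $j$ prime powers $p^{\nu_p}$. Since $f(p)$ is about $1/p$, the difference $X-f(m_j)$ is about $1/p_{j+1}$. On the other hand, a typical $u$ does not come much closer to $f(m)$ than $1/m$. So $X$ can be near $u$ only if $p_{j+1}$ is never much larger than $m_j$, which means that the integers $m_j$ have dense divisors. This persists up to $p_j\approx1/\eps$ with probability about $1/\log(1/\eps)$. We therefore expect the exponent of $\log(1/\eps)$ in Theorem \ref{limit}(b) to be the true one.

The best approximations should come from the extreme case $p_{j+1}\approx p_j^2$. Following such a chain towards a given $u$ would require primes in very short intervals. Instead, we consider all chains at once. Their values cannot pile up anywhere by more than a power of the logarithm, just as with diminishing ranges in Waring's problem. One additional small prime factor then evens out the remaining irregularities, because an exponential sum over that prime saves a power.

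\subsection*{Notation}
The letters $p$ and $q$ denote primes, $P^+(n)$ is the largest prime factor of $n$, and $n_y=\prod_{p\le y}p^{\nu_p}$. We write $e(t)=e^{2\pi it}$, $|J|$ for Lebesgue measure, and $\mathcal H^s$ for Hausdorff measure. Throughout, $f$ is of Euler type and $K$ is a compact subinterval of $(0,\infty)$. Implied constants may depend on $f$, $K$ and $\delta$, unless they are said to be absolute. By the \emph{maximal inequality} we mean the following theorem of Hardy and Littlewood: if $\lambda$ is a finite measure on $\SR$ and $T>0$, then the points $u$ with $\lambda([u-\eps,u+\eps])>T\eps$ for some $\eps>0$ have measure $O(\lambda(\SR)/T)$.

\section{The problem of Wolke}\label{sec-wolke}

We need three lemmas. The first is a form of the prime number theorem in short intervals.

\begin{lemma}\label{primes}
Let $r$ be small enough in terms of $g$, and let $J\subset[r/4,r]$ be an interval with $|J|\ge r^{7/5}$. The primes with $g(p)\in J$ satisfy $p\asymp1/r$, and their number is $\asymp|J|/(r^2\log(1/r))$. The implied constants are absolute.
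\end{lemma}

\begin{proof}
By \eqref{euler}, $g^{-1}(J)$ is a subinterval of $[1/(2r),5/r]$ of length $\asymp|J|/r^2\ge r^{-3/5}$. Since $3/5>7/12$, Huxley's theorem \cite{hux} gives $\pi(y+H)-\pi(y)\sim H/\log y$ uniformly for $y^{3/5}\ll H\le y$. The lemma follows.
\end{proof}

The second lemma supplies many wasteful approximations to every point. It is a counting version of Wolke's greedy construction. Let $\M(u,\eps)$ be the set of square-free integers $m$ with
\[
m\le\eps^{-5},\qquad P^+(m)\le\eps^{-9/10},\qquad\eps\le u-f(m)\le2\eps.
\]

\begin{lemma}\label{greedy}
There is an absolute constant $A_0$ such that, uniformly for $u\in K$ as $\eps\to0^+$:
\begin{enumerate}
\item[(a)] $\M(u,\eps)$ contains at least $\eps^{-3+o(1)}$ integers $m\le\eps^{-4+o(1)}$;
\item[(b)] $\sum_{m\in\M(u,\eps)}1/m\gg\eps/\log^{A_0}(1/\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a square-free $m>1$ \emph{admissible} if its remainder $r=u-f(m)$ satisfies $0<r\le g(P^+(m))$. Suppose that $m$ is admissible, that $r$ is small, and that $r^{7/5}\le d\le r/4$. By Lemma \ref{primes}, there are
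\begin{equation}\label{step}
\asymp\frac{d}{r^2\log(1/r)}\quad\text{primes }p\asymp\frac1r\text{ with }r-2d\le g(p)\le r-d.
\end{equation}
Each of them exceeds $P^+(m)$, since $g(p)<r$. The remainder of $mp$ lies in $[d,2d]$, and $mp$ is admissible because $2d\le r/2\le g(p)$.

(a) Fix a large $y_0$. Let $m_0$ be the product of the consecutive primes following $y_0$, taking as many as possible subject to $f(m_0)<u$. Its remainder $r_0$ satisfies $0<r_0<g(P^+(m_0))<g(y_0)$. These inequalities are open conditions on $u$. By compactness, we may thus arrange that $m_0$ comes from a fixed finite set and that $r_0\gg1$.

Put $d_j=\eps^{(4/5)^j}$, and choose $J$ with $r_0^{11/8}\le d_J\le r_0^{11/10}$. Then $1\le J\ll\log\log(1/\eps)$ and $d_J\asymp1$. Apply \eqref{step} successively with $d=d_J,d_{J-1},\dots,d_0$. The first prime chosen is $O(1)$. The step from $d_j$ to $d_{j-1}$ uses a prime $\asymp1/d_j$, which can be chosen in $\asymp d_{j-1}/(d_j^2\log(1/d_j))$ ways. The primes increase, so different choices give different integers, and the last prime is $\asymp\eps^{-4/5}$. Finally,
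\[
\prod_{j=1}^J\frac1{d_j}\asymp\eps^{-4},\qquad\prod_{j=1}^J\frac{d_{j-1}}{d_j}\asymp\eps,\qquad(C\log(1/\eps))^J=\eps^{o(1)}
\]
for any constant $C$. This proves (a).

(b) Put $w(\eps)=\inf_{u\in K}\eps^{-1}\sum_{m\in\M(u,\eps)}1/m$. By (a), there is a small $\eps_0>0$ such that $w(\eps)\ge\eps^4$ for $\eps\le\eps_0$. Let $\eps\le\eps_0^{4/3}$, and let $d\in[\eps^{4/5},\eps^{3/4}]$ be a power of $1/2$. Every $m\in\M(u,d)$ is admissible, and \eqref{step} applies to it with $\eps$ in place of $d$. The resulting primes satisfy
\[
p\ll\eps^{-4/5},\qquad mp\ll d^{-6}\le\eps^{-24/5},\qquad\sum_p\frac1p\gg\frac{\eps}{d\log(1/\eps)}.
\]
In particular, $mp\in\M(u,\eps)$. The product $mp$ determines $m$, and $m$ occurs for at most two values of $d$. There are $\gg\log(1/\eps)$ values of $d$, so that
\[
w(\eps)\ge c\inf_{\eps^{4/5}\le d\le\eps^{3/4}}w(d)
\]
for an absolute constant $c\in(0,1)$. After at most $(\log\log(1/\eps))/\log(5/4)+O(1)$ iterations we reach the range $(\eps_0^{4/3},\eps_0]$, where $w\gg1$. This proves (b).
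\end{proof}

The third lemma is a standard application of the methods of van der Corput and Vaughan.

\begin{lemma}\label{expsum}
For $0<\gamma\le1/3$ and $C\ge2$ there is $c=c(\gamma,C)>0$ such that
\[
\sum_{Q<q\le2Q}e(\xi g(q))\ll_{\gamma,C}Q^{1-c}\qquad(Q^{1+\gamma}\le|\xi|\le Q^C).
\]
\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem 2.9]{gk}. Let $k\ge3$, and suppose that $|\varphi^{(j)}|\asymp TN^{-j}$ for $1\le j\le k$ on an interval $I\subset(N,2N]$, where $T\ll N^{k-1}$. Then
\begin{equation}\label{vdc}
\sum_{n\in I}e(\varphi(n))\ll N^{1-1/(2^k-2)}+N/T.
\end{equation}
We take $k=\lceil3C\rceil+1$.

By partial summation and Vaughan's identity \cite[Section 13.4]{ik}, it suffices to save a power of $Q$ in sums
\[
S=\sum_{\substack{M<m\le2M,\ N<n\le2N\\Q<mn\le Q'}}a_mb_n\,e(\xi g(mn)),
\]
where $Q'\le2Q$, $MN\asymp Q$ and $|a_m|,|b_n|\le Q^{o(1)}$. Here either $N\gg Q^{1/3}$ and $b_n$ is $1$ or $\log n$, or else $M,N\gg Q^{1/3}$. In the first case, \eqref{euler} shows that \eqref{vdc} applies to $\varphi(t)=\xi g(mt)$ with $T=|\xi|/Q\ge Q^\gamma$, which is enough.

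In the second case, the Cauchy--Schwarz inequality gives
\[
|S|^2\le Q^{o(1)}N\sum_{m_1,m_2}\Big|\sum_{n\in I(m_1,m_2)}e\big(\xi g(m_1n)-\xi g(m_2n)\big)\Big|
\]
for certain intervals $I(m_1,m_2)\subset(N,2N]$. By \eqref{euler},
\[
\frac{\partial}{\partial m}\frac{\partial^j}{\partial t^j}g(mt)=jm^{j-1}g^{(j)}(mt)+m^jt\,g^{(j+1)}(mt)\sim\frac{(-1)^{j+1}j!}{m^2t^{j+1}}.
\]
So \eqref{vdc} applies to the inner sum with $T=|\xi||m_1-m_2|/(QM)$. We have $T\ge Q^{\gamma/2}$ for all but $O(M^2Q^{-\gamma/2})$ pairs $(m_1,m_2)$, and for these pairs we use the trivial bound. This again saves a power of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is easy. By the maximal inequality, the points $u$ such that $\#\{n\le2^j:|f(n)-u|\le\eps\}>\eps2^jj^{3/2}$ for some $\eps$ have measure $O(j^{-3/2})$, and we apply the Borel--Cantelli lemma.

For the lower bound, we use integers $n=mqp_1\cdots p_{k+1}$. The factor $m$ brings $f(n)$ close to the target. The primes $p_i$ spread the values out at a scale $h$ close to $1/x$, and the prime $q$ makes them equidistributed at that scale.

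Let $K=[a,b]$, and let $x$ be large. Fix $k\ge4$ with $11/(2^{k+1}-1)\le\delta/2$, define $P$ by $x=P^{2^{k+1}-1}$, and put
\[
h=\frac{P^{11}}x\le x^{-1+\delta/2},\qquad Q=P^{19/20},\qquad P_i=P^{2^{i-1}}\quad(1\le i\le k).
\]
Let $j$ run over the integers with $j/P\in[a/2,b+2]$. By Lemma \ref{greedy}(b) and the pigeonhole principle, there is $M_j\in[1,P^5]$ such that $\M_j=\M(j/P,1/P)\cap(M_j,2M_j]$ satisfies
\begin{equation}\label{Mj}
\#\M_j\gg\frac{M_j}{P(\log x)^{A_0+1}}.
\end{equation}
Define $R_j$ by $2^{k+3}M_jQP_1\cdots P_kR_j=x$. Since $P_1\cdots P_k=P_k^2/P$, we have $P^{2^k-6}\le R_j\le P_k^2$. Hence
\begin{equation}\label{Rj}
2P_k<R_j\le P_k^2\qquad\text{and}\qquad R_j^{-2}\le h\le R_j^{-1}.
\end{equation}
Consider independent, uniformly random choices of
\[
m\in\M_j,\qquad q\in(Q,2Q],\qquad p_i\in(P_i,2P_i]\ \ (i\le k),\qquad p_{k+1}\in(R_j,2R_j].
\]
Then $P^+(m)<q<p_1<\cdots<p_{k+1}$, and $n=mqp_1\cdots p_{k+1}\le x$. Let $\mu_j$, $\varpi$ and $\tau_j$ be the laws of $f(m)$, $g(q)$ and $g(p_1)+\cdots+g(p_{k+1})$, respectively, and set
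\[
\kappa=\frac1P\sum_j\mu_j*\tau_j,\qquad\lambda=\kappa*\varpi.
\]
Each $n$ determines its factors and arises for at most two values of $j$. So \eqref{Mj} and the definition of $R_j$ give, for every interval $I$,
\begin{equation}\label{weight}
\lambda(I)\ll\frac{(\log x)^{A_0+k+3}}x\,\#\{n\le x:f(n)\in I\}.
\end{equation}

We first show that $\kappa$ is spread out. Let $|I|=h$, and count the tuples with $g(p_1)+\cdots+g(p_{k+1})\in I$, choosing the primes in increasing order. Recall that $|g'(t)|\asymp t^{-2}$ for large $t$. For $i<k$, the value $g(p_i)$ is confined to an interval of length $O(1/P_{i+1})=O(P_i^{-2})$, which leaves $O(1)$ choices. By \eqref{Rj}, there are then $O(P_k^2/R_j)$ choices for $p_k$, and $O(hR_j^2)$ choices for $p_{k+1}$. The total number of tuples is $\gg P_k^2R_j/(P(\log x)^{k+1})$. Consequently $\tau_j(I)\ll hP(\log x)^{k+1}$, and the same bound holds for $\mu_j*\tau_j$. The probability measure $\mu_j*\tau_j$ is supported within $2/P$ of $j/P$, so only $O(1)$ values of $j$ contribute to $\kappa(I)$. Thus
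\begin{equation}\label{spread}
\kappa(I)\ll|I|(\log x)^{k+1}\qquad(|I|\ge h).
\end{equation}

Fix a smooth $\psi\ge0$, supported in $[-1,1]$, with integral $1$. Put $\psi_r(v)=\psi(v/r)/r$ and $H=P^{-99/100}$. The measure $\kappa$ has bounded support, so \eqref{spread} gives
\begin{equation}\label{L2}
\|\kappa*\psi_h\|_2+\|\kappa*\psi_H\|_2\ll(\log x)^{k+1}.
\end{equation}
Comparison with a Riemann sum shows that $\kappa*\psi_H(v)=1+O(1/(PH))$ for $v\in[3a/4,b+1]$. Since $\varpi$ is a probability measure on $[0,2/Q]$, we deduce that
\begin{equation}\label{coarse}
\lambda*\psi_H(v)=1+o(1)\qquad(a\le v\le b+1).
\end{equation}

Next, we pass from the scale $H$ to the scale $h$. By Plancherel's formula,
\[
\|\lambda*\psi_h-\lambda*\psi_H\|_2^2=\int_\SR|\hat\varpi(\xi)|^2|\hat\kappa(\xi)|^2|\hat\psi(h\xi)-\hat\psi(H\xi)|^2\,d\xi.
\]
We divide the integral into three ranges. If $|\xi|\le P^{98/100}$, then
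\[
|\hat\psi(h\xi)-\hat\psi(H\xi)|\ll P^{-1/100}\ll P^{-1/100}|\hat\psi(h\xi)|,
\]
so this range contributes $O(P^{-1/50}(\log x)^{2k+2})$, by \eqref{L2}. If $P^{98/100}<|\xi|\le h^{-2}$, then $Q^{1+1/50}\le|\xi|\le Q^{2^{k+3}}$. Lemma \ref{expsum} gives $\hat\varpi(\xi)\ll Q^{-c}$ for some $c=c(k)>0$, so this range contributes $O(Q^{-2c}(\log x)^{2k+2})$, again by \eqref{L2}. If $|\xi|>h^{-2}$, the integrand is $O((h\xi)^{-4})$, and the contribution is $O(h^2)$. Altogether, the integral is $O(x^{-\eta})$ for some $\eta=\eta(\delta)>0$.

In view of \eqref{coarse}, the set $\mathcal E=\{v\in[a,b+1]:\lambda*\psi_h(v)<1/2\}$ has measure $O(x^{-\eta})$. For $v\in[a,b+1]\setminus\mathcal E$ we have $\lambda([v-h,v+h])\gg h$, and so \eqref{weight} yields
\begin{equation}\label{fine}
\#\{n\le x:|f(n)-v|\le h\}\gg\frac{hx}{(\log x)^{A_0+k+3}}.
\end{equation}
By the maximal inequality, all $u\in K$ outside a set of measure $O(x^{-\eta})$ satisfy $|\mathcal E\cap(u,u+\eps]|\le\eps/4$ for every $\eps>0$. For such $u$, and for $8h\le\eps\le1$, we integrate \eqref{fine} over $v\in(u+h,u+\eps-h]\setminus\mathcal E$, which is a set of measure at least $\eps/2$. This gives
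\[
\#\{n\le x:u<f(n)\le u+\eps\}\gg\frac{\eps x}{(\log x)^{A_0+k+3}}\qquad(8h\le\eps\le1).
\]
The last assertion of the theorem follows, with $B=A_0+k+4$. The first follows from the same estimate, by the Borel--Cantelli lemma along the powers of $2$ and monotonicity in $x$.
\end{proof}

\section{The lower bound and the spectrum in Theorem \ref{limit}}\label{sec-lower}

Since $f(p^k)\ll1/p$, we have
\begin{equation}\label{tail}
\E\sum_{p>y}f(p^{\nu_p})\ll\frac1{y\log y}.
\end{equation}
Markov's inequality, independence and Mertens' theorem therefore show that, for large $y$ and $P^+(m)\le y$,
\begin{equation}\label{atom}
\prob\big(n_y=m,\ f(m)\le X<f(m)+1/y\big)\gg\frac1{m\log y}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{limit}(a)]
We may assume that $\eps$ is small. Take $y=3/\eps$, and let $m$ run over $\M(u+\eps,\eps/3)$. The events in \eqref{atom} are disjoint, and each implies that $u<X\le u+\eps$. Lemma \ref{greedy}(b) now gives the result with $A=A_0+1$.
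\end{proof}

We obtain the spectrum from the approximation theorem, as is customary for processes with dense jumps (compare Jaffard \cite{jaf}). We use the mass transference principle of Beresnevich and Velani \cite[Theorem 3]{bv} in the following form. Let $u_n\ge0$, $\rho_n\to0$ and $0<s<1$. If almost every $u\ge0$ satisfies $|u-u_n|<\rho_n$ infinitely often, then the points $u\ge0$ with $|u-u_n|<\rho_n^{1/s}$ infinitely often form a set of infinite $\mathcal H^s$-measure.

\begin{proof}[Proof of Theorem \ref{limit}(c)]
By part (a), $0\le\theta(u)\le1$ for all $u>0$. If $\theta(u)<s'$, then $u$ is the centre of arbitrarily short intervals of radius $\eps$ and $dF$-mass at least $\eps^{s'}$. By the Vitali covering lemma, the set of such points has finite $\mathcal H^{s'}$-measure. Hence
\begin{equation}\label{vitali}
\dim_H\{\theta\le s\}\le s\qquad\text{and}\qquad\mathcal H^s(\{\theta<s\})=0\qquad(0\le s\le1).
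\end{equation}
This settles the case $s=1$. It also settles the case $s=0$, since \eqref{atom} shows that $\theta(f(m))=0$ for every $m$.

Now let $0<s<1$. By Corollary \ref{cor}, for each $j\ge2$, almost every $u>0$ satisfies $|f(n)-u|<n^{-1+1/j}$ for infinitely many $n$. So we may choose $N_2<N_3<\cdots$ such that this inequality has a solution $n\in(N_j,N_{j+1}]$ for all $u\in[1/j,j]$ outside a set of measure $2^{-j}$. Put $\rho_n=n^{-1+1/j}$ for $N_j<n\le N_{j+1}$. Then $\rho_n=n^{-1+o(1)}$, and almost every $u>0$ satisfies $|u-f(n)|<\rho_n$ infinitely often.

Put $r_n=\rho_n^{1/s}$. By the mass transference principle, the points with $|u-f(n)|<r_n$ infinitely often have infinite $\mathcal H^s$-measure. For such $u$ and large such $n$ we have $1/r_n\ge n$, so \eqref{atom} with $y=1/r_n$ gives
\[
F(u+2r_n)-F(u-2r_n)\gg\frac1{n\log(1/r_n)}=r_n^{s+o(1)}.
\]
Thus $\mathcal H^s(\{\theta\le s\})=\infty$. Together with \eqref{vitali}, this shows that $\{\theta=s\}$ has dimension exactly $s$.
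\end{proof}

\section{The upper bound in Theorem \ref{limit}}\label{sec-upper}

An integer $n=p_1\cdots p_r$, with $p_1\le\cdots\le p_r$, is called \emph{$z$-dense} if $p_{i+1}\le zp_1\cdots p_i$ for $0\le i<r$. Sharpening work of Tenenbaum, Saias \cite[Th\'eor\`eme 1]{saias} proved that
\begin{equation}\label{saias}
\#\{n\le x:n\text{ is $z$-dense}\}\ll\frac{x\log z}{\log x}\qquad(x\ge z\ge2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{limit}(b)]
Let $T$ be a large power of $2$, and put
\[
N=e^{T/2},\qquad y=e^{T/(4\log T)},\qquad z=T^5.
\]
Let $\mathcal U_T$ be the set of points $u$ with $|u-f(m)|\le1/(mT^2)$ for some $m\le N$. Then $|\mathcal U_T|\ll1/T$. Let $\mathcal A$ be the event that
\[
\#\{p\le e^T:\nu_p\ge1\}\le T^2,\qquad\sum_{p>e^T}f(p^{\nu_p})\le e^{-T},\qquad n_y\le N.
\]
By Markov's inequality and \eqref{tail}, the first two conditions fail with probability $O(1/T)$. The third fails with probability at most $N^{-1/\log y}\,\E\,n_y^{1/\log y}\ll T^{-2}$. So $\prob(\mathcal A^c)\ll1/T$.

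Suppose that $u\notin\mathcal U_T$, that $\mathcal A$ holds, and that $|X-u|\le e^{-T}$. Let $1\le w\le y$ and $m=n_w$, and let $q$ be the least prime exceeding $w$ with $\nu_q\ge1$; it exists almost surely. Then $m\le N$, and
\[
\frac1{mT^2}<|u-f(m)|\le2e^{-T}+O\Big(\frac{T^2}q\Big).
\]
The left side is at least $4e^{-T}$, so $q\ll T^4m$, and hence $q\le zm$. As this holds for every $w$, the integer $n_y$ is $z$-dense. Taking $w=y$, we also find that $n_y>y/z$.

Let $\mathcal D$ be the event that $n_y$ is $z$-dense and lies in $(y/z,N]$. By \eqref{saias} and partial summation,
\[
\prob(\mathcal D)\le\prod_{p\le y}\Big(1-\frac1p\Big)\sum_{\substack{y/z<n\le N\\n\ z\text{-dense}}}\frac1n\ll\frac{(\log T)^2\log\log T}T.
\]
Let $\lambda_T$ be the measure $J\mapsto\prob(\{X\in J\}\cap(\mathcal A^c\cup\mathcal D))$. We have shown that
\[
F(u+\eps)-F(u-\eps)\le\lambda_T([u-\eps,u+\eps])\qquad(u\notin\mathcal U_T,\ \eps\le e^{-T}).
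\]
By the maximal inequality, the right side is at most $\eps(\log T)^4/T$ for all $\eps$, provided that $u$ avoids a set of measure $O((\log\log T)/(\log T)^2)$. This bound and $|\mathcal U_T|$ are both summable over the powers of $2$. So almost every $u$ is exceptional for only finitely many $T$. To conclude, we choose $T$ with $e^{-2T}<\eps\le e^{-T}$.
\end{proof}

\section{The problem of Erd\H os}\label{sec-dini}

Mass lying to the left of $u$ is carried across $u$ by inserting one more prime factor. The difficulty is that the same configuration may be produced by many different insertions. We control this multiplicity with an exponential weight and the Cauchy--Schwarz inequality. The basic tool is a discrete form of Mecke's formula. If $\Psi\ge0$ is a function of the sequence $(\nu_q)$, and $\Psi^{+p}$ is its value after $\nu_p$ has been set equal to $1$, then
\begin{equation}\label{mecke}
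\E[\one_{\nu_p=1}\Psi]=\frac1p\,\E[\one_{\nu_p=0}\Psi^{+p}].
\end{equation}

\begin{proof}[Proof of Theorem \ref{dini}]
Suppose that $D_-F(u)>L>0$, and let $\eps$ be small in terms of $f$, $u$ and $L$. All implied constants in this proof are absolute. Put
\[
t=\log(1/\eps),\qquad y=\eps^{-4/5},\qquad V=u-X,\qquad I=(u,u+\eps].
\]
Define $\Phi(v)=e^{-yv}/(v+\eps)$ for $v\ge0$, and $\Phi(v)=0$ for $v<0$. Since $\prob(0\le V\le s)\ge Ls$ for $s\le1/y$, integration by parts gives
\begin{equation}\label{Phi}
\E\,\Phi(V)=\int_0^\infty\prob(0\le V\le s)|\Phi'(s)|\,ds\ge\frac Le\int_0^{1/y}\frac{s\,ds}{(s+\eps)^2}\gg Lt.
\end{equation}
Put $w_p=e^{-yg(p)}\le1$ and $W=\sum_{p\le3/\eps}w_p\one_{\nu_p=1}$. Let $\mathcal G$ be the event that $V\le\eps^{3/4}$ and that at most $\eps^{-1/4}$ primes $p\le3/\eps$ have $\nu_p\ge1$. The second condition fails with probability at most $2^{-\eps^{-1/4}}\prod_{p\le3/\eps}(1+1/p)$. Also $\Phi\le1/\eps$ everywhere, and $e^{-yv}\le\exp(-\eps^{-1/20})$ for $v>\eps^{3/4}$. Consequently
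\begin{equation}\label{good}
\E[\Phi(V)\one_{\mathcal G}]=\E\,\Phi(V)+o(1)\gg\E\,\Phi(V).
\end{equation}

We first bound $\prob(X\in I)$ from below. We have $1\ge\sum_{p\le3/\eps}w_p\one_{\nu_p=1}/W$, with the convention that $0/0=0$. Thus \eqref{mecke} gives
\[
\prob(X\in I)\ge\E\Big[\frac1{W+1}\sum_{\substack{p\le3/\eps\\\nu_p=0}}\frac{w_p}p\,\one_{V<g(p)\le V+\eps}\Big].
\]
Suppose that $\mathcal G$ holds and that $V\ge0$, and put $r=V+\eps$. By Lemma \ref{primes}, the number of primes with $V+\eps/2<g(p)\le V+\eps$ is $\asymp\eps/(r^2t)\gg\eps^{-1/2}/t$. So at least half of them have $\nu_p=0$. They all satisfy $p\asymp1/r$, $p\le3/\eps$ and $w_p\gg e^{-yV}$. Hence
\begin{equation}\label{insert}
\prob(X\in I)\gg\frac\eps t\,\E\Big[\frac{\Phi(V)\one_{\mathcal G}}{W+1}\Big].
\end{equation}

Next, we show that $W$ is bounded on average. By \eqref{mecke},
\[
\E[W\Phi(V)]\le\E[\one_{V\ge0}\,e^{-yV}S(V)],\qquad\text{where}\quad S(v)=\sum_{\substack{p\le3/\eps\\g(p)\le v}}\frac1{p(v-g(p)+\eps)}.
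\]
Since $S(v)\ll t/\eps$, the range $V>\eps^{3/4}$ contributes $o(1)$. We claim that $S(v)\ll1/(v+\eps)$ for $0\le v\le\eps^{3/4}$. The primes in the sum are $\gg\eps^{-3/4}$, so the sum of their reciprocals is $O(1)$. This proves the claim if $v\le4\eps$, and it handles the terms with $g(p)\le v/2$ in general. If $v>4\eps$, we cover $(v/2,v]$ by the intervals $(v-(i+1)\eps,v-i\eps]$ with $0\le i\le v/(2\eps)$. By Lemma \ref{primes}, the remaining terms contribute
\[
\ll\sum_{0\le i\le v/(2\eps)}\frac{\eps}{vt}\cdot\frac1{(i+1)\eps}\ll\frac1v.
\]
This proves the claim. In view of \eqref{Phi}, it follows that $\E[(W+1)\Phi(V)]\ll\E\,\Phi(V)$.

The Cauchy--Schwarz inequality, \eqref{good} and \eqref{Phi} now give
\[
\E\Big[\frac{\Phi(V)\one_{\mathcal G}}{W+1}\Big]\ge\frac{(\E[\Phi(V)\one_{\mathcal G}])^2}{\E[(W+1)\Phi(V)]}\gg\E\,\Phi(V)\gg Lt.
\]
By \eqref{insert}, we conclude that $F(u+\eps)-F(u)\gg L\eps$. Letting $L$ increase to $D_-F(u)$ proves the first assertion.

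For the second assertion, fix $L>0$ and put $G(u)=F(u)-Lu$. At a local maximum of $G$ we have $D^+F\le L$ and $D_-F\ge L$, and hence also $D_+F\ge c_0L$. So it suffices to find a local maximum in any given open interval $J\subset(0,\infty)$. By Lemma \ref{greedy}, $J$ contains a point $u_1=f(m)$. By \eqref{atom}, $G(u_2)>G(u_1)$ whenever $u_2>u_1$ is close enough to $u_1$. By Theorem \ref{classical}, we may choose such a point $u_2\in J$ with $F'(u_2)=0$. Then $G(u_3)<G(u_2)$ for some $u_3>u_2$ in $J$. The maximum of the continuous function $G$ on $[u_1,u_3]$ is therefore attained at an interior point, as required.
\end{proof}

\section{Primitive abundant numbers}\label{sec-prim}

\begin{proof}[Proof of Theorem \ref{prim}]
Let $f(n)=\log(\sigma(n)/n)$ and $u=\log\alpha$. If $n$ is primitive $\alpha$-abundant, then $u$ lies in $(f(n/P^+(n)),f(n)]$, an interval of length at most $1/P^+(n)$. Hence
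\[
\int_0^\infty N_{e^u}(x)\,du\le\sum_{2\le n\le x}\frac1{P^+(n)}=xe^{-(\sqrt2+o(1))\ell(x)},
\]
where the last estimate is a theorem of Ivi\'c \cite{ivic81}. Markov's inequality and the Borel--Cantelli lemma, applied along the powers of $2$, give the upper bound for almost all $\alpha$.

For the lower bound, fix $\alpha>1$ and $0<\delta\le1/20$, and put
\[
k=\Big\lfloor\sqrt{\frac{2\log x}{\log\log x}}\Big\rfloor,\qquad y=x^{1/(k+4+5\delta)},\qquad\eps=\frac1{3y^{1+\delta}}.
\]
Then $\log y$ and $k\log k$ are both asymptotic to $\ell(x)/\sqrt2$. We choose distinct primes $p_1,\dots,p_k$ one at a time, so that $y^{j-\delta}<p_1\cdots p_j\le y^j$ for each $j$. At every step, the new prime ranges over an interval $(w,wy^\delta]$ with $y^{1-\delta}\le w<y$. By Mertens' theorem, the unused primes in this interval have reciprocal sum at least $\delta/3$. Each product $n'=p_1\cdots p_k$ arises at most $k!$ times and exceeds $y^{k-\delta}$. So there are at least $y^{k-\delta}(\delta/3)^k/k!$ different products. Their prime factors lie in $(y^{1-\delta},y^{1+\delta}]$, and $f(n')\le k/y^{1-\delta}=o(1)$.

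For each $n'$, Lemma \ref{greedy}(a) provides at least $y^3$ integers $m\in\M(u+2\eps-f(n'),\eps)$ with $m\le y^{4+5\delta}$. Since $P^+(m)\le\eps^{-9/10}<y^{1-\delta}$, the products $n=mn'\le x$ are square-free and distinct. They satisfy $u\le f(n)\le u+\eps$. Moreover, every prime $p\mid n$ has $f(p)\ge1/(2y^{1+\delta})>\eps$, so that $f(n/p)<u$. Thus each $n$ is primitive $\alpha$-abundant, and
\[
N_\alpha(x)\ge\frac{y^{k+3-\delta}(\delta/3)^k}{k!}=\frac{x}{y^{1+6\delta}}\,e^{-(1+o(1))k\log k}=xe^{-(\sqrt2(1+3\delta)+o(1))\ell(x)}.
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{afz} E. Alkan, K. Ford and A. Zaharescu, \emph{Diophantine approximation with arithmetic functions, I}, Trans. Amer. Math. Soc. \textbf{361} (2009), 2263--2275.

\bibitem{avidon} M. R. Avidon, \emph{On the distribution of primitive abundant numbers}, Acta Arith. \textbf{77} (1996), 195--205.

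\bibitem{bv} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. (2) \textbf{164} (2006), 971--992.

\bibitem{bloom} T. F. Bloom (ed.), \emph{Erd\H os problems}, \texttt{www.erdosproblems.com}.

\bibitem{bt} R. de la Bret\`eche and G. Tenenbaum, \emph{Sur la concentration de certaines fonctions additives}, Math. Proc. Cambridge Philos. Soc. \textbf{152} (2012), 179--189.

\bibitem{dav} H. Davenport, \emph{\"Uber numeri abundantes}, Sitzungsber. Preuss. Akad. Wiss. (1933), 830--837.

\bibitem{erd35} P. Erd\H os, \emph{On primitive abundant numbers}, J. London Math. Soc. \textbf{10} (1935), 49--58.

\bibitem{erd39} P. Erd\H os, \emph{On the smoothness of the asymptotic distribution of additive arithmetical functions}, Amer. J. Math. \textbf{61} (1939), 722--725.

\bibitem{erd59} P. Erd\H os, \emph{Remarks on number theory I. On primitive $\alpha$-abundant numbers}, Acta Arith. \textbf{5} (1959), 25--33.

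\bibitem{erd74} P. Erd\H os, \emph{On the distribution of numbers of the form $\sigma(n)/n$ and on some related questions}, Pacific J. Math. \textbf{52} (1974), 59--65.

\bibitem{erd95} P. Erd\H os, \emph{Some of my favourite problems in number theory, combinatorics, and geometry}, Resenhas \textbf{2} (1995), 165--186.

\bibitem{ek} P. Erd\H os and I. K\'atai, \emph{On the concentration of distribution of additive functions}, Acta Sci. Math. (Szeged) \textbf{41} (1979), 295--305.

\bibitem{ew} P. Erd\H os and A. Wintner, \emph{Additive arithmetical functions and statistical independence}, Amer. J. Math. \textbf{61} (1939), 713--721.

\bibitem{gk} S. W. Graham and G. Kolesnik, \emph{Van der Corput's method of exponential sums}, Cambridge University Press, 1991.

\bibitem{harman} G. Harman, \emph{Diophantine approximation with multiplicative functions}, Monatsh. Math. \textbf{160} (2010), 51--57.

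\bibitem{hux} M. N. Huxley, \emph{On the difference between consecutive primes}, Invent. Math. \textbf{15} (1972), 164--170.

\bibitem{ivic81} A. Ivi\'c, \emph{Sum of reciprocals of the largest prime factor of an integer}, Arch. Math. (Basel) \textbf{36} (1981), 57--61.

\bibitem{ivic85} A. Ivi\'c, \emph{The distribution of primitive abundant numbers}, Studia Sci. Math. Hungar. \textbf{20} (1985), 183--187.

\bibitem{ik} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, American Mathematical Society, 2004.

\bibitem{jaf} S. Jaffard, \emph{The multifractal nature of L\'evy processes}, Probab. Theory Related Fields \textbf{114} (1999), 207--227.

\bibitem{kouk} D. Koukoulopoulos, \emph{On the concentration of certain additive functions}, Acta Arith. \textbf{162} (2014), 223--241.

\bibitem{saias} E. Saias, \emph{Entiers \`a diviseurs denses 1}, J. Number Theory \textbf{62} (1997), 163--191.

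\bibitem{sch} I. J. Schoenberg, \emph{\"Uber die asymptotische Verteilung reeller Zahlen mod 1}, Math. Z. \textbf{28} (1928), 171--199.

\bibitem{seh} V. S. Sehrawat, \emph{Arithmetic limiting laws over shifted primes: Hausdorff dimension zero, Fourier decay, and absolute continuity}, preprint (2026), arXiv:2603.11196.

\bibitem{tou} V. Toulmonde, \emph{Module de continuit\'e de la fonction de r\'epartition de $\varphi(n)/n$}, Acta Arith. \textbf{121} (2006), 367--402.

\bibitem{wolke} D. Wolke, \emph{Eine Bemerkung \"uber die Werte der Funktion $\sigma(n)$}, Monatsh. Math. \textbf{83} (1977), 163--166.

\end{thebibliography}

\end{document}
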